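\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Lag}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}

\title[Null Operators and Positivity for Causal Fermion Systems]
{Null Operators and the Positivity of Quantum States for Causal Fermion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Finster and Kamran that the pre-state of an
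interacting causal fermion system is a state. One Laplace expansion suffices to write the
expectation value of~$A^*A$ as an average of finite sums of squares. The proof uses
neither Wick's theorem nor Fock spaces nor results on quasi-free states.
An ordering sign in the original definition is corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Causal fermion systems provide a framework for fundamental physics in which a measure on a
set of linear operators takes the place of spacetime and its fields (see the
textbooks~\cite{cfs, intro}). In order to link this framework to quantum field theory,
Finster and Kamran~\cite{FK} assign to an interacting system at each time~$t$ a linear
functional~$\omega^t$, the \emph{pre-state}, on the algebra~$\A$ of bosonic and fermionic
field operators. Their main result~\cite[Theorem~4.2]{FK} asserts that it is a \emph{state},
\[ \omega^t(A^*A) \geq 0 \qquad \text{for all } A \in \A \:. \]
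A different, refined functional was later shown to be positive in a limiting
case~\cite{FKR}; for the present status of the program see~\cite{DFKR}.
The purpose of this paper is to simplify the proof of the original theorem.

The pre-state is an average of functionals~$\omega_\U$ over a group of unitary
operators~$\U$. The proof in~\cite{FK} expands~$A^*A$ into pairings of field operators,
within~$A$, within~$A^*$ and between the two. The terms are then regrouped into
contractions of tensors with three positive semi-definite forms. To carry this out in full,
one must derive the pairing rules, with their signs, and construct these tensors.

We avoid this expansion by looking for \emph{null operators}, meaning operators~$c$
with $\omega_\U(Yc)=0$ for all~$Y \in \A$. Three families of them are easily found
(Lemma~\ref{lemnull}). They obey the canonical relations and, together with their adjoints,
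generate~$\A$. Modulo null operators, every~$A$ is therefore a polynomial in the adjoints.
The monomials turn out to be orthogonal, so that
\[ \omega_\U(A^*A) = \sum_\alpha \alpha!\: |A_\alpha|^2 \:, \]
where the~$A_\alpha$ are the coefficients of the polynomial. This last step treats bosons and
fermions at once.

The ideas behind this argument are classical. The bosonic null operators express the
eigenvalue equation of a coherent state~\cite{glauber}. The fermionic ones come from the
particle-hole transformation and characterize a Fock state~\cite{araki}; with a fixed
projection they also appear in~\cite[Section~4.5.2]{FK}. The orthogonality of the monomials
is the familiar computation with occupation numbers.
The closest earlier results concern gauge-invariant quasi-free states~\cite{PS}, of which
the fermionic part of~$\omega_\U$ is an example. Their positivity is usually obtained from a
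representation on a doubled Fock space~\cite{AW}, or by diagonalizing and forming graded
products of one-mode states~\cite{MRT, DFP}. Combined with a coherent vector in the bosonic
Fock space, either construction would also yield the theorem. Our contribution is
a direct argument in~$\A$ which needs none of these constructions.

One correction is necessary. The fermionic annihilation operators
in~\cite[Definition~4.1]{FK} must be taken in reverse order, as they implicitly are in the
proof given there. Remark~\ref{remsign} shows that nothing is lost: whenever the formula as
printed is positive, it agrees with the corrected one.

Section~\ref{secprelim} recalls the definition of the pre-state, and Section~\ref{secpos}
contains the whole positivity proof. Variants of the pre-state are discussed in
Section~\ref{secoutlook}. References to~\cite{FK} are to the arXiv version dated
January/August 2021.

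\section{Preliminaries} \label{secprelim}
\subsection{The Partition Function and the Insertions}
A causal fermion system consists of a Hilbert space~$\Hil$ and a measure on the set~$\F$ of
selfadjoint finite-rank operators on~$\Hil$ whose numbers of positive and of negative
eigenvalues are both bounded by a given integer. As in~\cite[Section~3]{FK}, a measure~$\rho$ with
spacetime~$M=\supp \rho$ describes the vacuum, and~$\tilde{\rho}=F_*(f\rho)$ describes the
interacting system. The Hilbert spaces of the two systems are identified up to a unitary
operator~$\U$, which ranges over a compact group~$\G$ with normalized Haar measure~$\mu_\G$.
Writing~$\Lag$ for the causal Lagrangian and~$\Omega^t \subset M$ for the past of the
time~$t$, the \emph{nonlinear surface layer integral} is the real number
\begin{align*}
\gamma^t(\tilde{\rho}, \U\rho) = \int_{\Omega^t} d\rho(x) \int_{M \setminus \Omega^t} d\rho(y)\:
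\Big( & f(x)\, \Lag\big(F(x), \U y \U^{-1}\big) \\
& - \Lag\big(\U x \U^{-1}, F(y)\big)\, f(y) \Big) \:.
\end{align*}
Given a real parameter~$\beta$, it determines the \emph{partition function}~$Z^t$ and a
probability measure~$\nu$ on~$\G$,
\[ Z^t = \int_\G e^{\beta \gamma^t(\tilde{\rho}, \U\rho)}\: d\mu_\G(\U) \:, \qquad
d\nu(\U) = \frac{1}{Z^t}\: e^{\beta \gamma^t(\tilde{\rho}, \U\rho)}\: d\mu_\G(\U) \:. \]

The vacuum provides two complex one-particle spaces: the space~$(\h, (.|.))$ of holomorphic
linearized solutions and the extended Hilbert space~$(\K, \la .|. \ra)$ of wave functions
(called~$\Hil^{\mathrm{f},t}_\rho$ in~\cite{FK}). Scalar products are linear in the second
argument. For each~$\U$ there are two \emph{insertions} \cite[Sections~4.2 and~4.3]{FK}:
\begin{itemize}
\item The bosonic insertion is the complexified first variation
$\lambda_\U(z) := D_z \gamma^t(\tilde{\rho}, \U\rho)$. It is linear in~$z \in \h$.
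Since~$\gamma^t$ is real, $D_{\overline{z}} \gamma^t(\tilde{\rho}, \U\rho) = \overline{\lambda_\U(z)}$.
\item The fermionic insertion~$\pi_\U$ (called~$\pi^{\mathrm{f},t}$ in~\cite{FK}) is
defined as the orthogonal projection in~$\K$ onto the image of a positive semi-definite
operator~$B$, which is formed of the fermionic variations of~$\gamma^t$.
\end{itemize}
As is implicit in~\cite{FK}, these variations and the integrals defining~$Z^t$
and~$\omega^t$ are assumed to exist. Beyond this, we only use that~$\nu$ is a probability
measure, that~$\lambda_\U$ is linear and that~$\pi_\U$ is an orthogonal projection.

\subsection{The Field Algebra}
The unital $*$-algebra~$\A$ has generators~$a^\dagger(z)$ and~$\Psi^\dagger(\phi)$, linear
in~$z \in \h$ and~$\phi \in \K$, with adjoints~$a(\overline{z})$ and~$\Psi(\overline{\phi})$.
The relations are
\begin{equation} \label{rel}
\big[ a(\overline{z}), a^\dagger(z') \big] = (z|z') \:, \qquad
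\big\{ \Psi(\overline{\phi}), \Psi^\dagger(\phi') \big\} = \la \phi | \phi' \ra \:,
\end{equation}
and any other two of these operators anti-commute if both are fermionic and commute otherwise.
(If only spatially compact~$\phi$ are admitted, positivity follows from our result by restriction.)
By these relations, $\A$ is spanned by the \emph{normally ordered products}
\begin{equation} \label{normal}
\begin{split}
Y = \;& a^\dagger(z'_1) \cdots a^\dagger(z'_p)\; \Psi^\dagger(\phi'_1) \cdots \Psi^\dagger(\phi'_{r'}) \\
& \times a(\overline{z_1}) \cdots a(\overline{z_q})\; \Psi(\overline{\phi_r}) \cdots \Psi(\overline{\phi_1}) \:.
\end{split}
\end{equation}

\subsection{The Pre-State}
\begin{Def} \label{defstate}
The linear functional~$\omega_\U$ on~$\A$ is given on the products~\eqref{normal} by
\begin{equation} \label{omegaU}
\omega_\U(Y) = \delta_{r'r}\: \det \big( \la \phi_i \,|\, \pi_\U\, \phi'_j \ra \big)_{i,j=1}^r\;
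\prod_{k=1}^p \lambda_\U(z'_k) \prod_{l=1}^q \overline{\lambda_\U(z_l)}
\end{equation}
(empty products and determinants equal one). The {\bf pre-state} is
\begin{equation} \label{omegat}
\omega^t(A) = \int_\G \omega_\U(A)\: d\nu(\U) \:.
\end{equation}
\end{Def}
\noindent
In~\cite{FK} the determinant is written as a sum over two permutations, divided by~$r!$.
The next two remarks only concern this definition.

\begin{Remark}[Linear extension]
The definition presupposes, here as in~\cite{FK}, the standard fact that~\eqref{omegaU}
extends linearly to~$\A$. We recall the reason. Let~$\A_0$ be the algebra obtained by
replacing the right sides in~\eqref{rel} by zero; it is the tensor product of a symmetric and
an exterior algebra. By its multilinearity and its symmetries, \eqref{omegaU} defines a
functional on~$\A_0$. Let the field operators act on~$\A_0$ by left multiplication.
Add to~$a(\overline{z})$ the derivation~$a^\dagger(z') \mapsto (z|z')$ and
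to~$\Psi(\overline{\phi})$ the anti-derivation~$\Psi^\dagger(\phi') \mapsto \la \phi|\phi' \ra$,
both zero on the other generators. The resulting operators satisfy the relations of~$\A$.
The linear map~$\A \rightarrow \A_0$, $A \mapsto A \cdot 1$, sends each
product~\eqref{normal} to the same product in~$\A_0$, and composing gives~$\omega_\U$.
\end{Remark}

\begin{Remark}[Order of the fermionic operators] \label{remsign}
In~\cite[Definition~4.1]{FK} the last factors of~\eqref{normal} are printed
as~$\Psi(\overline{\phi_1}) \cdots \Psi(\overline{\phi_r})$, which changes the functional by
the sign~$(-1)^{r(r-1)/2}$. For~$A=\Psi(\overline{\phi_2})\Psi(\overline{\phi_1})$, the
printed formula assigns to~$A^*A$ the value
\[ -\int_\G \det \big( \la \pi_\U \phi_i \,|\, \pi_\U \phi_j \ra \big)_{i,j=1}^2 \: d\nu(\U) \:. \]
This is negative unless~$\pi_\U \phi_1$ and~$\pi_\U \phi_2$ are linearly dependent for almost
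all~$\U$. If that holds for every pair~$\phi_1,\phi_2$, then each determinant with~$r \geq 2$
vanishes almost everywhere, and the two definitions coincide.
\end{Remark}

\section{Positivity of the Pre-State} \label{secpos}
\subsection{Null Operators}
We fix~$\U$ and write~$\omega, \lambda, \pi$ for~$\omega_\U, \lambda_\U, \pi_\U$.
Taking the adjoint of~\eqref{normal} exchanges the primed and unprimed vectors. Hence
\begin{equation} \label{herm}
\omega(A^*) = \overline{\omega(A)} \qquad \text{for all } A \in \A \:.
\end{equation}
We call~$c \in \A$ \emph{null} if~$\omega(Yc)=0$ for all~$Y \in \A$. The null operators form
a left ideal, and we write~$A \equiv A'$ if~$A-A'$ is null.

\begin{Lemma} \label{lemnull}
The following operators are null:
\[ a(\overline{z}) - \overline{\lambda(z)} \:, \qquad
\Psi(\overline{\phi}) \;\text{ if } \pi\phi=0 \:, \qquad
\Psi^\dagger(\phi) \;\text{ if } \pi\phi=\phi \:. \]
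\end{Lemma}
\begin{proof}
It suffices to test with a product~$Y$ of the form~\eqref{normal}. Appending~$a(\overline{z})$
to~$Y$ multiplies~\eqref{omegaU} by~$\overline{\lambda(z)}$, and
appending~$\Psi(\overline{\phi})$ with~$\pi\phi=0$ produces a row of zeros.
This settles the first two cases.

In the third case we may assume that~$r'=r-1$, since otherwise normal ordering
of~$Y\Psi^\dagger(\phi)$ gives only terms in which the Kronecker delta vanishes.
Then~$Y$ has an odd number of fermionic factors. Let~$Y_i$ be~$Y$ with the
factor~$\Psi(\overline{\phi_i})$ deleted. The anti-commutation relations, and the Laplace
expansion along the first column, give respectively
\begin{align*}
Y\, \Psi^\dagger(\phi) + \Psi^\dagger(\phi)\, Y &= \sum_{i=1}^r (-1)^{i-1}\, \la \phi_i \,|\, \phi \ra\: Y_i \:, \\
\omega\big( \Psi^\dagger(\phi)\, Y \big) &= \sum_{i=1}^r (-1)^{i-1}\, \la \phi_i \,|\, \pi\phi \ra\: \omega(Y_i) \:.
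\end{align*}
Apply~$\omega$ to the first line and subtract the second. As~$\pi\phi=\phi$, we
obtain~$\omega(Y\Psi^\dagger(\phi))=0$.
\end{proof}

\subsection{The Expectation Value as a Sum of Squares}
\begin{Thm}[Finster--Kamran] \label{thmmain}
For every~$t$, the pre-state~$\omega^t$ is a state: $\omega^t(1)=1$
and~$\omega^t(A^*A) \geq 0$ for all~$A \in \A$.
\end{Thm}
\begin{proof}
By~\eqref{omegat} and~$\omega_\U(1)=1$, it is enough to show that~$\omega(A^*A) \geq 0$ for
fixed~$\U$.

The operator~$A$ involves finitely many vectors~$z$ and~$\phi$. Choose orthonormal bases of the
three spaces spanned by the vectors~$z$, $(1-\pi)\phi$ and~$\pi\phi$, and let~$c_1, \ldots, c_n$
be the corresponding null operators of Lemma~\ref{lemnull}. Then~$A$ is a polynomial in
the~$c_i$ and~$c_i^*$. Since the kernel and the image of~$\pi$ are orthogonal, \eqref{rel} yields
\begin{equation} \label{crel}
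c_i\, c_j = \epsilon_{ij}\, c_j\, c_i \:, \qquad
c_i\, c_j^* = \delta_{ij} + \epsilon_{ij}\, c_j^*\, c_i \:,
\end{equation}
where~$\epsilon_{ij}=-1$ if both operators are fermionic and~$\epsilon_{ij}=1$ otherwise.
Moving all the~$c_i$ to the right, where they give null operators, we get a finite sum
\[ A \equiv \sum_\alpha A_\alpha\, C_\alpha \qquad \text{with} \qquad A_\alpha \in \C \:, \quad
C_\alpha := (c_1^*)^{\alpha_1} \cdots (c_n^*)^{\alpha_n} \:. \]
Here~$\alpha$ is a multi-index, with~$\alpha_i \leq 1$ if~$c_i$ is fermionic.

In the same way, \eqref{crel} gives
\[ c_i\, C_\alpha \equiv \pm \alpha_i\, C_{\alpha-e_i} \:, \]
where~$e_i$ is the $i$-th unit multi-index, the right side is zero if~$\alpha_i=0$, and the
sign is plus if~$\alpha_1=\cdots=\alpha_{i-1}=0$. We apply this repeatedly
to~$C_\kappa^*\, C_\alpha = c_n^{\kappa_n} \cdots c_1^{\kappa_1}\, C_\alpha$.
For~$\kappa=\alpha$ only plus signs occur, and~$C_\alpha^*\, C_\alpha \equiv \alpha!$.
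If~$\kappa_i>\alpha_i$ for some~$i$, then~$C_\kappa^*\, C_\alpha \equiv 0$.
By~\eqref{herm}, $\omega(C_\kappa^*\, C_\alpha)$ also vanishes if~$\kappa_i<\alpha_i$ for
some~$i$. Thus~$\omega(C_\kappa^*\, C_\alpha) = \alpha!\, \delta_{\kappa\alpha}$.

Finally, by~\eqref{herm}, adding a null operator to~$A$ does not change~$\omega(A^*A)$.
Therefore
\[ \omega(A^*A) = \sum_{\kappa,\alpha} \overline{A_\kappa}\, A_\alpha\; \omega(C_\kappa^*\, C_\alpha)
= \sum_\alpha \alpha!\: |A_\alpha|^2 \geq 0 \:. \qedhere \]
\end{proof}
\noindent
The bases need not depend measurably on~$\U$. Indeed, the function being
integrated, $\U \mapsto \omega_\U(A^*A)$, is a fixed finite linear combination of the
integrands~\eqref{omegaU}.

\section{Outlook} \label{secoutlook}
The proof works for any probability measure~$\nu$, any linear forms~$\lambda_\U$ and
orthogonal projections~$\pi_\U$ of any rank, as long as the integrals exist. In particular,
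it covers the localized state of~\cite[Section~5.3]{FK}.

One may also replace~$\pi_\U$ by an operator~$Q$ with~$0 \leq Q \leq 1$, using the
doubling of~\cite{AW}. The isometry
\[ V : \K \rightarrow \K \oplus \K \:, \qquad V\phi = \big( \sqrt{Q}\,\phi, \sqrt{1-Q}\,\phi \big) \]
induces a $*$-homomorphism of the field algebras. If~$\pi$ projects onto the first summand,
then~$\la V\phi \,|\, \pi V\phi' \ra = \la \phi \,|\, Q\phi' \ra$. The functional formed
with~$Q$ is thus the pull-back of a positive one. This applies to the choice~$Q=B$ proposed
in~\cite[Section~4.6]{FK} whenever~$\|B\| \leq 1$, a bound which we do not investigate.

The refined pre-state of~\cite[Section~5.3]{FK} is not covered, because its integrand need not
satisfy~\eqref{herm}. Its positivity is not part of the theorem; for this question
see~\cite{FKR}.

\end{document}
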